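\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2cm,includeheadfoot]{geometry}

\newcommand{\AN}{\overline{\mathbb{Q}}}
\newcommand{\QN}{\mathbb{Q}}
\newcommand{\KN}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{ex}[dfn]{Example}

\title{Order bounds for $C^2$-finite sequences by counting pivots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $C^2$-finite sequences are the solutions of linear recurrences whose
coefficients themselves obey recurrences with constant coefficients. Kauers,
Nuspl and Pillwein proved that from two such recurrences, of orders $r_1$ and
$r_2$, one can compute recurrences of orders at most $d(r_1+r_2)$ for the sum
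and $dr_1r_2$ for the product. Here $d$ is the torsion number of the
eigenvalues of the coefficients.

We derive this theorem, including its algorithmic part, from the pigeonhole
principle. The algorithm meets the bounds without knowing~$d$, so no exponent
lattice has to be computed. The same count lowers the bound for the sum to
$r_1+dr_2$.
\end{abstract}


\section{Introduction} \label{sec:introduction}

Closure properties allow us to calculate with sequences by calculating with
their recurrences. For constant or polynomial coefficients they have a familiar
proof~\cite{stanley80,kauers11}: all shifts of a sum or a product lie in a
vector space of known dimension, and a linear dependence among them is a
recurrence. The dimension bounds the order.

Kotek and Makowsky~\cite{kotek14} allowed $C$-finite coefficients and thereby
obtained the class of $C^2$-finite sequences. For this class a linear
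dependence is not enough, because its leading coefficient may vanish on a whole
arithmetic progression. Jim\'enez-Pastor, Nuspl and
Pillwein~\cite{jnp21,jnp23} established closure under addition and
multiplication by a Noetherian argument, which gives no bound on the order.

Order bounds were found by Kauers, Nuspl and Pillwein~\cite{knp23}, whose proof
is the only one we are aware of. They compute the exponent lattice of the
eigenvalues, using a bound of Masser, approximations of logarithms and LLL
reduction. They then identify the torsion number~$d$ in a Smith normal form.
Given sequences $a$ and~$b$, they construct recurrences for all subsequences
$a(dn+i)$ and $b(dn+i)$, combine these in pairs, and interlace the results.
This route needs the exact value of~$d$. If a multiple $D$ is used instead, the
factor $d$ in the bounds becomes~$D$.

Here we work directly with the shifts of $a+b$ or $ab$. Suppose they are
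described by vectors of length~$r$. On each residue class modulo~$d$, at most
$r$ of these vectors are independent of their predecessors. So one of the first
$dr+1$ vectors depends on its predecessors on all classes at once, and this
dependence is a recurrence with an admissible leading coefficient. Subdividing
the classes does not change the count. The computation can therefore use any
multiple of~$d$, and such a multiple can simply be written down. The lattice
computation, the Smith normal form and the recurrences for the subsequences all
become unnecessary. Apart from elementary facts, we use only the
Skolem--Mahler--Lech theorem, which is also quoted in~\cite{knp23}.

Several ingredients are borrowed. The torsion number and its role in removing
zero divisors come from~\cite{knp23}. Solving a linear system on residue
classes and interlacing the solutions appears in~\cite{jnp21,jnp23}. Splitting
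a difference ring into integral domains is standard in difference Galois
theory~\cite{vdps97} and is used for solving recurrences in~\cite{ablinger21}.
What we add is the count and the observation that it is unaffected by passing
to a multiple of~$d$. The proof consists of one lemma on zeros
(Section~\ref{sec:torsion}), followed by the count and its application to sums
and products (Section~\ref{sec:bounds}). The bounds of~\cite{knp23} for
subsequences follow in the same way.


\section{Preliminaries} \label{sec:preliminaries}

Let $\KN\subseteq\AN$ be a number field and $\NN=\{0,1,2,\dots\}$. Sequences in
$\KN^\NN$ are added and multiplied termwise, and $\sigma$ is the shift,
$(\sigma a)(n)=a(n+1)$. We also write $a(\ell n+k)$ for the sequence with these
terms. A sequence is \emph{regular} if it has only finitely many zeros.
Products and subsequences of regular sequences are regular. Unit vectors are
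denoted by $e_0,e_1,\dots$, and $v\cdot f=\sum_j v_jf_j$.

\subsection{$C$-finite sequences}

A sequence $c\in\KN^\NN$ is \emph{$C$-finite} if $\chi(\sigma)c=0$ for some
monic $\chi\in\KN[x]$. The $\chi$ of least degree is the \emph{characteristic
polynomial} of~$c$, its degree is the \emph{order}, and its non-zero roots are
the \emph{eigenvalues}. There is a \emph{closed form}
\begin{equation} \label{eq:closed}
  c(n)=\sum_\lambda p_\lambda(n)\lambda^n, \qquad p_\lambda\in\AN[x],
\end{equation}
where $\lambda$ runs over the eigenvalues. It holds for all $n\ge n_0$, where
$n_0\le\deg\chi$ is the multiplicity of $0$ as a root of~$\chi$.

In algorithms, a $C$-finite sequence is given by a recurrence and initial
values, so we can test whether it is zero. Sums, products and subsequences
$c(\ell n+k)$ of $C$-finite sequences are $C$-finite and can be computed. The
same holds for the \emph{interlacing} $x$ of $C$-finite sequences
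$y_0,\dots,y_{D-1}$, which is defined by $x(Dn+i)=y_i(n)$ for $0\le i<D$.
See~\cite{kauers11} for these facts.

\begin{thm}[Skolem--Mahler--Lech \cite{lech53,everest03}] \label{thm:sml}
Let $c$ be given for all $n\in\NN$ by a finite sum~\eqref{eq:closed} with
bases $\lambda\in\AN^\times$. If no quotient of two different bases is a root
of unity, then $c$ is zero or regular.
\end{thm}

\subsection{$C^2$-finite sequences} \label{subsec:c2}

\begin{dfn}
A \emph{$C^2$-finite recurrence of order~$r$} for $a\in\KN^\NN$ is an identity
\begin{equation} \label{eq:rec}
  c_0\,a+c_1\,\sigma a+\dots+c_r\,\sigma^r a=0
\end{equation}
in $\KN^\NN$, where $c_0,\dots,c_r$ are $C$-finite and $c_r$ is regular. A
sequence which has such a recurrence is \emph{$C^2$-finite}.
\end{dfn}

Let $m$ bound the orders of the~$c_j$. After multiplying~\eqref{eq:rec} by
$n(n-1)\cdots(n-m+1)$, every coefficient agrees with its closed form for all
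$n\in\NN$. The order~$r$ and the eigenvalues stay the same, and $c_r$ stays
regular. As in~\cite{knp23}, we assume that all input recurrences have been
prepared in this way.


\section{Torsion number} \label{sec:torsion}

Fix finitely many $C$-finite sequences, for instance the coefficients of the
input recurrences, and let $G\le\AN^\times$ be the group generated by their
eigenvalues.

\begin{dfn}[\cite{knp23}]
The \emph{torsion number} $d$ of the eigenvalues is the least common multiple
of the orders of the roots of unity in~$G$.
\end{dfn}

A classical degree estimate (cf.~\cite{berstel76}) provides a multiple of~$d$.
If the fixed sequences are given by recurrences whose orders add up to~$m$,
then $G$ lies in a number field of degree at most $N=[\KN:\QN]\,m!$. A root of
unity of order $e$ in this field satisfies $\sqrt{e/2}\le\varphi(e)\le N$,
where $\varphi$ is Euler's function. Hence $d$ is finite and divides
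\[ D=(2N^2)!. \]
The algorithm will only use~$D$, and the bounds will only involve~$d$.

Let $R$ be the set of sequences in $\KN^\NN$ which are given, for all
$n\in\NN$, by a finite sum~\eqref{eq:closed} with bases in~$G$. This is a
$\KN$-algebra, and it is closed under $c(n)\mapsto c(\ell n+k)$ for
$\ell,k\in\NN$. Its elements are $C$-finite over~$\KN$: take a monic recurrence
over $\AN$ and apply a $\KN$-linear projection $\AN\to\KN$ to its coefficients.
For $0\le i<D$ consider the ring homomorphism
\[ \pi_i\colon R\to\KN^\NN,\qquad \pi_i(c)=c(Dn+i). \]

\begin{lem} \label{lem:zeros}
Let $c\in R$. Then $\pi_i(c)$ is zero or regular, and which of the two holds
depends only on $i$ modulo~$d$.
\end{lem}

\begin{proof}
Let $j\in\{0,\dots,d-1\}$ be the remainder of $i$ modulo~$d$. As $d\mid D$, the
sequence $\pi_i(c)$ is a subsequence of
\[ c(dn+j)=\sum_\lambda \lambda^jp_\lambda(dn+j)\,(\lambda^d)^n. \]
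If $\lambda,\mu\in G$ and $\lambda^d/\mu^d$ is a root of unity, then
$\lambda/\mu$ is a root of unity in~$G$, so $\lambda^d=\mu^d$. By
Theorem~\ref{thm:sml}, $c(dn+j)$ is zero or regular, and $\pi_i(c)$ inherits
either property.
\end{proof}

In particular, $\pi_i(R)$ is an integral domain. Let $F_i$ be its field of
fractions. Its elements are formal quotients of $C$-finite sequences, so
arithmetic, zero testing and hence Gaussian elimination over $F_i$ are
effective.


\section{Order bounds} \label{sec:bounds}

All our bounds are instances of the following lemma.

\begin{lem} \label{lem:pivots}
Let $u\in\KN^\NN$ and $f\in(\KN^\NN)^r$. Suppose that for every $k\in\NN$ we
can compute a regular $q_k\in R$ and a vector $w_k\in R^r$ with
\[ q_k\,\sigma^ku=w_k\cdot f. \]
Then we can compute a $C^2$-finite recurrence of order at most $dr$ for~$u$.
\end{lem}

\begin{proof}
For $0\le i<D$, call $k\in\NN$ a \emph{pivot for~$i$} if $\pi_i(w_k)\in F_i^r$
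is not in the $F_i$-span of $\pi_i(w_0),\dots,\pi_i(w_{k-1})$. Every pivot
raises the dimension of the span, so there are at most $r$ pivots for each~$i$.
Clearing denominators, we see that $k$ is not a pivot for~$i$ if and only if
there are $z_0,\dots,z_k\in R$ with
\begin{equation} \label{eq:nonpivot}
  \pi_i(z_0w_0+\dots+z_kw_k)=0 \quad\text{and}\quad \pi_i(z_k)\ne0.
\end{equation}
By Lemma~\ref{lem:zeros}, this condition depends only on $i$ modulo~$d$. Hence
at most $dr$ numbers occur as pivots, and the least $s\in\NN$ which is not a
pivot for any~$i$ satisfies $s\le dr$.

We find $s$ by testing $k=0,1,2,\dots$ with Gaussian elimination over
$F_0,\dots,F_{D-1}$. For each~$i$, this also gives
$y_{i,0},\dots,y_{i,s}\in\pi_i(R)$ with
\[ \sum_{k=0}^s y_{i,k}\,\pi_i(w_k)=0 \quad\text{and}\quad y_{i,s}\neq0. \]
Let $x_k$ be the interlacing of $y_{0,k},\dots,y_{D-1,k}$. The $x_k$ are
$C$-finite, and $\sum_{k=0}^s x_kw_k=0$ because this holds at every index
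$Dn+i$. Therefore
\[ \sum_{k=0}^s x_kq_k\,\sigma^ku=\Bigl(\sum_{k=0}^s x_kw_k\Bigr)\cdot f=0. \]
Each $y_{i,s}$ is regular by Lemma~\ref{lem:zeros}, so the leading coefficient
$x_sq_s$ is regular.
\end{proof}

\subsection{Ring operations}

We can now prove the main theorem of~\cite{knp23}.

\begin{thm} \label{thm:ring}
Let $a$ and $b$ be given with $C^2$-finite recurrences of orders $r_1$
and~$r_2$, and let $d$ be the torsion number of the eigenvalues of all their
coefficients. Then we can compute $C^2$-finite recurrences
\begin{enumerate}
  \item of order at most $d(r_1+r_2)$ for $a+b$, and
  \item of order at most $dr_1r_2$ for $ab$.
\end{enumerate}
\end{thm}

\begin{proof}
By Section~\ref{subsec:c2}, the coefficients of both recurrences lie in~$R$.
Let~\eqref{eq:rec}, with $r=r_1$, be the recurrence of~$a$, and put
\[ f=(a,\sigma a,\dots,\sigma^{r-1}a),\qquad
   q_k=\prod_{j=0}^{k-r}\sigma^j(c_r), \]
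so that $q_k=1$ for $k<r$. The $q_k$ are regular. We compute vectors
$v_k\in R^r$ with
\begin{equation} \label{eq:shifts}
  q_k\,\sigma^ka=v_k\cdot f
\end{equation}
by induction on~$k$. For $k<r$ take $v_k=e_k$. For $k\ge r$, apply
$\sigma^{k-r}$ to~\eqref{eq:rec} and multiply by $q_{k-1}$. This expresses
$q_k\sigma^ka$ as an $R$-linear combination of the $q_{k-1}\sigma^ja$ with
$j<k$. Since $q_{k-1}$ is $q_j$ times a product of shifts of~$c_r$, we can
substitute $v_j\cdot f$ for $q_j\sigma^ja$ and obtain~$v_k$.

In the same way we get $q_k'\,\sigma^kb=v_k'\cdot f'$ with vectors of
length~$r_2$. Writing $\oplus$ for concatenation and $\otimes$ for the
Kronecker product, we have
\begin{align*}
  q_kq_k'\,\sigma^k(a+b)&=(q_k'v_k\oplus q_kv_k')\cdot(f\oplus f'),\\
  q_kq_k'\,\sigma^k(ab)&=(v_k\otimes v_k')\cdot(f\otimes f').
\end{align*}
These vectors have lengths $r_1+r_2$ and $r_1r_2$, so Lemma~\ref{lem:pivots}
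gives both claims.
\end{proof}

The computed recurrences have coefficients over~$\KN$ and hold for every
$n\in\NN$. At no point do we have to locate the zeros of a regular sequence, so
no algorithm for the Skolem problem is needed.

The count in Lemma~\ref{lem:pivots} gives more when the classes share pivots.
Suppose that $w_0(n),\dots,w_{t-1}(n)\in\KN^r$ are linearly independent for all
large~$n$. Then~\eqref{eq:nonpivot} is impossible for $k<t$, since $\pi_i(z_k)$
would be regular. So $0,\dots,t-1$ are pivots for every~$i$, and each $i$ has
at most $r-t$ further pivots. The order of the computed recurrence therefore
satisfies
\begin{equation} \label{eq:refined}
  s\le t+d(r-t).
\end{equation}

\begin{thm} \label{thm:refined}
Let $r_1\ge r_2$. The recurrences computed in Theorem~\ref{thm:ring} have order
at most $r_1+dr_2$ for the sum and at most $r_2+d(r_1-1)r_2$ for the product.
\end{thm}

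\begin{proof}
For the sum, the first block of $w_k$ is $q_k'e_k$ for $k<r_1$, so
\eqref{eq:refined} applies with $t=r_1$. For the product, $w_k=e_k\otimes e_k$
for $k<r_2$, so it applies with $t=r_2$.
\end{proof}

\begin{ex} \label{ex:tight}
Let $d\ge2$ and $c(n)=1-\frac2d\sum_{\zeta^d=1}\zeta^n$, which is $-1$ if
$d\mid n$ and $1$ otherwise. Define $a$ and $b$ by
\[ a(n+1)=a(n),\qquad b(n+1)=c(n)\,b(n),\qquad a(0)=b(0)=1. \]
The torsion number is~$d$. For the sum we have
$w_k=(1,\,c(n)\cdots c(n+k-1))$. The pivots for~$i$ are $0$ and the unique
$k\in\{1,\dots,d\}$ with $d\mid i+k-1$. Thus the algorithm returns a recurrence
of order $d+1$, which is the bound of Theorem~\ref{thm:refined}.

This order is minimal. After its first term, $a+b$ alternates between blocks of
$d$ zeros and blocks of $d$ twos, while a recurrence of order at most~$d$ would
force the term after a sufficiently late block of zeros to vanish. The case
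$d=2$ and this lower bound argument are taken from~\cite{knp23}, where the
general construction yields order~$4$ and a recurrence of order~$3$ is given
separately.
\end{ex}

\subsection{Subsequences}

The next two theorems were proved in~\cite{knp23} with the bound~$dr$. That the
sequences in the second one are $C^2$-finite goes back to~\cite{kotek14}.

\begin{thm}
Let $a$ be given with a $C^2$-finite recurrence of order $r\ge1$, let $d$ be
the torsion number of the eigenvalues of its coefficients, and let
$\ell\in\NN$. Then we can compute a $C^2$-finite recurrence of order at most
$1+d(r-1)$ for $a(\ell n)$.
\end{thm}

\begin{proof}
Equation~\eqref{eq:shifts} gives
$q_{\ell k}(\ell n)\,a(\ell(n+k))=v_{\ell k}(\ell n)\cdot f(\ell n)$, and
$q_{\ell k}(\ell n)$ is regular. Apply Lemma~\ref{lem:pivots} with
$w_k=v_{\ell k}(\ell n)$. As $w_0=e_0$, we can take $t=1$
in~\eqref{eq:refined}.
\end{proof}

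\begin{thm}
Let $c$ be a $C$-finite sequence of order $r\ge1$ whose characteristic
polynomial $\chi$ satisfies $\chi(0)\ne0$, and let $d$ be the torsion number of
its eigenvalues. Let $p(n)=\alpha n^2+\beta n+\gamma$ with
$\alpha,\beta,\gamma\in\NN$. Then we can compute a $C^2$-finite recurrence of
order at most $1+d(r-1)$ for $c(p(n))$.
\end{thm}

\begin{proof}
For $0\le j<r$, let $g_j$ be the solution of $\chi(\sigma)g_j=0$ whose vector
of initial values is~$e_j$. Since $\chi(0)\ne0$, we have $g_j\in R$. For all
$m,h\in\NN$,
\[ c(m+h)=\sum_{j=0}^{r-1}g_j(h)\,c(m+j), \]
because both sides satisfy the same recurrence in~$h$ and agree for $h<r$.
Taking $m=p(n)$ and $h=p(n+k)-p(n)$ gives
\[ c(p(n+k))=\sum_{j=0}^{r-1}g_j(2\alpha kn+\alpha k^2+\beta k)\;c(p(n)+j). \]
For fixed~$k$, the sequences $g_j(2\alpha kn+\alpha k^2+\beta k)$ form a vector
$w_k\in R^r$, and $w_0=e_0$. Apply Lemma~\ref{lem:pivots} with $q_k=1$, and
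\eqref{eq:refined} with $t=1$.
\end{proof}


\section{Outlook}

We chose $D$ to keep the proof short, and it is far too large for an
implementation. Every positive multiple of~$d$ leads to the same pivots and
thus to the same order. One could use the number of roots of unity in the
splitting field, or $d$ itself as computed by the lattice algorithm
of~\cite{knp23}. We have not studied which choice is fastest.

Example~\ref{ex:tight} shows that the bound $r_1+dr_2$ is attained for
$r_1=r_2=1$ and every $d\ge2$. We leave open how tight
Theorem~\ref{thm:refined} is for larger orders.


\end{document}
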